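# Which surjective monoid actions have natural extensions? A counterexample and an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briceño, Bustos-Gajardo and Donoso-Echenique state that every surjective action of a countable embeddable monoid $S$ extends to a receiving $S$-group $G$ if and only if $G$ is the free $S$-group. This statement is false, so it has no proof at full strength. We give a six-generator submonoid of a free monoid and a surjective binary subshift of finite type over it that extends to no group. We give a short proof of the implications that remain true. We then determine exactly the monoids for which the full statement holds, both for arbitrary spaces and for compact ones. All proofs are elementary and self-contained.

## 1. Introduction

Throughout, $S$ is a countable submonoid of a group $G$, and $S$ generates $G$. In the language of [1], $G$ is a *receiving $S$-group*.

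The *free $S$-group* $\Gamma\supseteq S$ is the universal group of $S$: every homomorphism from $S$ to a group extends uniquely to $\Gamma$. Let $\theta\colon\Gamma\to G$ be the surjection that is the identity on $S$.

An action of $S$ on $X$ is *surjective* if every $s\in S$ acts surjectively. A *thread* is a family $(x_g)_{g\in G}$ in $X$ such that
$$s\,x_g=x_{sg}\qquad(s\in S,\ g\in G).$$
As in [1], the action is *$G$-extensible* if every $x\in X$ equals $x_1$ for some thread. This is equivalent to being a factor of a $G$-action. Indeed, $G$ acts by shifts on the space of threads, and conversely a factor map $\tau$ gives the threads $x_g=\tau(gy)$.

A *subshift* is a closed invariant subset of $\mathcal A^S$, where $\mathcal A$ is a countable discrete alphabet and $(sz)(t)=z(ts)$.

### The statement in question

The main theorem of [1] (§3.2) asserts that the following are equivalent.

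- **(i)** $G$ is the free $S$-group, that is, $\theta$ is an isomorphism.
- **(ii)** Every surjective continuous $S$-action is $G$-extensible.
- **(iii)** Every surjective $S$-subshift is $G$-extensible.

When $\Gamma$ is residually finite, it adds:

- **(iv)** Every finite surjective $S$-subshift is $G$-extensible.

### Previous results

The implications (ii)⇒(iii)⇒(i), and (iv)⇒(i) for residually finite $\Gamma$, are correctly proved in [1]. The statement about finite actions also appears in [2, Proposition 3.3].

Natural extensions go back to Rohlin [3]. For compact actions of reversible monoids, their existence follows by duality from Laca's dilation theorem [4]. Commutative semigroups are treated in [5]. I know of no argument for (i)⇒(ii) in general other than the one in [1], and of no earlier counterexample.

### What is new

**Theorem 1.** *Let $F$ be the free group on $p,q,a,b$, and let $S$ be the submonoid generated by*
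$$p,\quad pq,\quad a,\quad qa,\quad b,\quad qb.$$
*Then $F$ is the free $S$-group. The subshift*
$$X=\{z\in\{0,1\}^S:\ z(qat)=z(at)\ \text{ and }\ z(qbt)\ne z(bt)\ \text{ for all }t\in S\}$$
*is nonempty and surjective, but it has no thread over any receiving $S$-group.*

Thus (i) implies neither (ii) nor (iii), even when the alphabet is finite and $\Gamma$ is residually finite. The terminal-object theorem of [1, §3.3] also fails for this action, since its category of extensions is empty.

One repair is to replace surjections by bijections.

**Theorem 2.** *Condition (i) is equivalent to each of the following.*

- **(ii°)** *Every continuous $S$-action by bijections is $G$-extensible.*
- **(iii°)** *Every subshift on which $S$ acts by bijections is $G$-extensible.*

*In particular (ii)⇒(iii)⇒(i)⇒(iv). If $\Gamma$ is residually finite, then (iv)⇒(i).*

The other repair keeps (ii) and (iii) and finds the condition to which they are really equivalent. Preorder $G$ by
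$$g\le h\iff g\in Sh .$$
Write ${\downarrow}E=SE$ and ${\uparrow}E=S^{-1}E$. Call $E$ a *down-set* if ${\downarrow}E=E$, and an *up-set* if ${\uparrow}E=E$.

A *path* is a finite sequence whose consecutive terms are comparable. A set is *connected* if any two of its points are joined by a path inside it. In particular the empty set is connected. The group $G$ is connected because $S$ generates it.

**Theorem 3.** *Conditions (ii) and (iii) are equivalent to each other and to each of the following.*

- **(T)** *Every intersection of connected up-sets of $G$ is connected.*
- **(R)** *There is a finite or infinite sequence $h_0=1,h_1,h_2,\dots$ with $G=\bigcup_n Sh_n$ such that, for each $n\ge1$,*
$$Sh_n\cap(Sh_0\cup\dots\cup Sh_{n-1})=Sg_n\quad\text{for some }g_n\in G.$$

Together with Theorem 2, this shows that **the main theorem of [1] holds for a monoid $S$ exactly when $\Gamma$ satisfies (T).**

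**Theorem 4.** *The following are equivalent, and they imply (i).*

- **(ii′)** *Every surjective continuous $S$-action on a compact Hausdorff space is $G$-extensible.*
- **(iii′)** *Every surjective subshift over a finite alphabet is $G$-extensible.*
- **(T′)** *The intersection of any two connected up-sets of $G$ is connected.*

Section 6 shows that left reversible monoids and free monoids satisfy (T). If $M$ is the free monoid of rank two, then $M\times\mathbb N$ satisfies (T′) but not (T), and $M\times M$ satisfies neither.

### Sources of the ideas

The monoid in Theorem 1 is suggested by Mal'cev's quadrangle condition [6]. The converse direction of Theorem 2 is a shortened form of the argument for [1, Proposition 3.8].

Theorems 3 and 4 are relatives of the finite local-to-global theorems of Vorob'ev [7], Beeri–Fagin–Maier–Yannakakis [8] and Chen [9]. Condition (R) is a version of the running intersection property of [8]. The finite step in Theorem 4 is close in spirit to Chen's characterization of the finite posets over which diagrams can always be amalgamated.

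The parity obstruction in §4 is in the style of Tseitin, as used for consistency problems by Atserias and Kolaitis [10]. The exhaustion in §4 resembles constructions of tree-decompositions of countable graphs [11]. None of these results is used in the proofs.

## 2. Proof of Theorem 1

**The group $F$ is the free $S$-group.** Let $\phi\colon S\to H$ be a homomorphism to a group, and put $Q=\phi(p)^{-1}\phi(pq)$. The identities $p\cdot qa=pq\cdot a$ and $p\cdot qb=pq\cdot b$ in $S$ give
$$\phi(qa)=Q\phi(a),\qquad \phi(qb)=Q\phi(b).$$
So the homomorphism $F\to H$ sending $p,q,a,b$ to $\phi(p),Q,\phi(a),\phi(b)$ agrees with $\phi$ on all six generators. It is the only extension, because $S$ generates $F$.

**The subshift is nonempty and surjective.** The set $X$ is clearly closed and invariant. It is defined by one constraint on each pair
$$\{ct,\ qct\},\qquad c\in\{a,b\},\ t\in S.$$
Elements of $S$ are positive words, so these pairs are pairwise disjoint. Any value at one member of a pair can be completed by a legal value at the other. Hence every partial assignment that violates no constraint extends to a point of $X$. In particular $X\neq\varnothing$.

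Let $z\in X$ and $s\in S$. Define $z'$ on $Ss$ by $z'(us)=z(u)$. Suppose that both members of a pair lie in $Ss$, say
$$ct=us,\qquad qct=vs,\qquad u,v\in S.$$
Then $v=qu$, so the word $v$ begins with $q$. A factorization of $v$ into the six generators must therefore start with $qa$ or $qb$. Since $v$ is a prefix of $qct$, it starts with $qc$.

Thus $v=qcw$ and $u=cw$ for some $w\in S$. The values $z'(ct)=z(cw)$ and $z'(qct)=z(qcw)$ satisfy the constraint because $z\in X$. So $z'$ extends to a point of $X$, and $s$ maps that point to $z$.

**There is no thread.** Suppose that $(x_g)_{g\in F}$ is a thread, and put $f(g)=x_g(1)$. Then
$$x_g(t)=(tx_g)(1)=f(tg)\qquad(t\in S).$$
The constraint $x_{a^{-1}}(qa)=x_{a^{-1}}(a)$ says that $f(q)=f(1)$. The constraint $x_{b^{-1}}(qb)\ne x_{b^{-1}}(b)$ says that $f(q)\ne f(1)$. This is a contradiction.

A thread over any other receiving $S$-group would pull back along $\theta$ to a thread over $F$. ∎

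**The error in [1].** The proof of [1, Proposition 3.6] takes a presentation $S=\langle B\mid R\rangle^+$ and builds a configuration $\bar y$ on the free group $\mathbb F(B)$. It correctly shows that $\bar y(uw)=\bar y(vw)$ whenever the positive words $u,v$ are equal in $S$. It then uses
$$\bar y(cuw)=\bar y(cvw)\qquad\text{for all }c\in\mathbb F(B).$$
This follows only when $c$ is a positive word. So $\bar y$ need not descend to $\Gamma$.

## 3. Proof of Theorem 2

We use the following observation here and in §4.

> $(*)$ A countable discrete $S$-set $X$ is isomorphic, via $x\mapsto(tx)_{t\in S}$, to the subshift $\{z\in X^S: z(t)=t\,z(1)\text{ for all }t\in S\}$.

An action by bijections is a homomorphism $S\to\operatorname{Sym}(X)$, so it extends to $\Gamma$. Then $x_g=gx$ is a thread over $\Gamma$ with $x_1=x$. Thus (i)⇒(ii°)⇒(iii°). Also (iii°)⇒(iv), because a surjection of a finite set onto itself is a bijection.

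Conversely, let $\rho\colon\Gamma\to Q$ be a homomorphism to a countable group. Let $S$ act on $Q$ by the bijections $y\mapsto\rho(s)y$. If this action is $G$-extensible, take a thread with $x_1=1$. It satisfies $x_{s^{\pm1}g}=\rho(s)^{\pm1}x_g$. Hence $x_{\theta(w)}=\rho(w)$ for all $w\in\Gamma$, and so
$$\ker\theta\subseteq\ker\rho .$$
By $(*)$, condition (iii°) lets us take $\rho=\mathrm{id}_\Gamma$, which gives (i). Condition (iv) lets us take every finite quotient of $\Gamma$, which gives (i) when $\Gamma$ is residually finite.

Finally, (ii)⇒(iii)⇒(iii°) is trivial. ∎

## 4. Proof of Theorem 3

We use three immediate facts about up-sets.

- Each ${\uparrow}g$ is connected.
- The components of an up-set are up-sets.
- A union of two nonempty connected up-sets is connected if and only if they meet.

The implication (ii)⇒(iii) is trivial. We prove (R)⇒(ii), (iii)⇒(T) and (T)⇒(R).

### (R) implies (ii)

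Given $x\in X$, put $x_s=sx$ on $Sh_0=S$. Suppose the thread has been defined on $Sh_0\cup\dots\cup Sh_{n-1}$. Write $g_n=th_n$ with $t\in S$. By surjectivity, choose $y$ with $ty=x_{g_n}$, and put $x_{sh_n}=sy$ for $s\in S$.

On the overlap $Sg_n$ the old and new definitions agree, because $sty=sx_{g_n}$. Induction gives a thread on $G$ with $x_1=x$.

### (iii) implies (T)

Suppose that connected up-sets $W_i$ $(i\in I)$ have a disconnected intersection $W$. Write $W=A\sqcup B$ with $A,B$ nonempty up-sets. We may assume that $I$ is countable: for each $g\notin W$, keep one set $W_i$ that omits $g$. Also $I\ne\varnothing$, since $G$ is connected.

Put $I(g)=\{i:g\in W_i\}$. Then $I(sg)\subseteq I(g)$ for $s\in S$, and $I(g)=I$ exactly when $g\in W$. Let $X$ be the countable set of pairs $(g,J)$, with $g\in G$ and $J\subseteq I(g)$ finite, such that
$$|J|\text{ is even if }g\in A,\qquad |J|\text{ is odd if }g\in B.$$
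Define
$$s(g,J)=(sg,\ J\cap I(sg)).$$
If $sg$ lies in $A$ (or in $B$), then so does $g$, and $J$ is unchanged. So this is an action on $X$.

The action is surjective. Given $(sg,J)\in X$, the pair $(g,J)$ is a preimage unless its parity is wrong. That can happen only if $g\in W$ and $sg\notin W$. In that case choose $i\in I\setminus I(sg)$ and use $(g,J\cup\{i\})$.

The action is not $G$-extensible. Otherwise there is a thread $x_g=(\phi(g),J_g)$ with $\phi(1)=1$. Since $\phi(sg)=s\phi(g)$ and $S$ generates $G$, we have $\phi(g)=g$ for all $g$. Therefore $J_{sg}=J_g\cap I(sg)$.

It follows that the truth of "$i\in J_g$" is the same at any two comparable points of $W_i$. Since $W_i$ is connected, it is constant on $W_i$. So $J_g$ is the same set for all $g\in W$, and its size is both even and odd. This is a contradiction. By $(*)$, condition (iii) fails.

### (T) implies (R)

Call a path *forced* if every connected up-set containing its two ends contains the whole path.

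**Step 1. Any $h,w\in G$ are joined by a path $h=v_0,\dots,v_m=w$ all of whose tails $v_j,\dots,v_m$ $(0\le j\le m)$ are forced.**

By (T), the intersection of all connected up-sets containing $h$ and $w$ is connected. Take a shortest path from $h$ to $w$ inside it.

Let $V$ be a connected up-set containing $v_j$ and $w$. Then
$$V\cup{\uparrow}v_0\cup\dots\cup{\uparrow}v_{j-1}$$
is a connected up-set containing $h$ and $w$, so it contains the whole path. For $l>j$, minimality shows that $v_l$ is comparable to none of $v_0,\dots,v_{j-1}$. Hence $v_l\in V$.

**Step 2. Adding one translate of $S$.**

For a down-set $U$ and a component $K$ of $G\setminus U$, put
$$\partial K=({\downarrow}K)\setminus K=U\cap{\downarrow}K .$$
Call $U$ *good* if every such $\partial K$ has an upper bound in $U$. The down-set $S={\downarrow}1$ is good.

Let $U$ be good, let $w\notin U$, and let $K$ be the component of $G\setminus U$ containing $w$. Take a path $v_0,\dots,v_m=w$ with forced tails, where $v_0\in U$ is an upper bound of $\partial K$.

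Let $g=v_{j-1}$ be the last term of the path in $U$, and put $k=v_j$. Then $k\in K$. Also $g\le k$, because $U$ is a down-set.

For each $u\in\partial K$, the set $K\cup{\uparrow}u$ is a connected up-set containing $v_0$ and $w$. It therefore contains $g$. Since $g\notin K$, we get $u\le g$. Thus $\partial K\subseteq Sg$, and so
$$Sk\cap U=Sg. \tag{1}$$

Put $U'=U\cup Sk$. Then $U'\setminus U\subseteq K$. So a component $K'$ of $G\setminus U'$ either is a component of $G\setminus U$ other than $K$, or lies in $K$. In the second case,
$$\partial K'\subseteq\partial K\cup Sk=Sk,$$
so $k$ is an upper bound of $\partial K'$. Hence $U'$ is good.

**Step 3. Exhausting $G$.**

If $w\notin U'$, its new component lies in $K$. We can therefore repeat Step 2 with $U'$ and the strictly shorter path $k=v_j,\dots,v_m$. After at most $m$ steps we reach a good down-set containing $w$.

Starting from $U=S$, do this for each element $w$ of the countable group $G$ in turn. The translates $Sk$ that are added, together with $S$, cover $G$. By (1) they satisfy (R). ∎

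## 5. Proof of Theorem 4

The implication (ii′)⇒(iii′) is trivial.

Suppose that $S$ acts on a countable discrete set $X$ by finite-to-one surjections. The action extends continuously and surjectively to the one-point compactification $X^*=X\cup\{\infty\}$, with $\infty$ fixed. Both $X$ and $\{\infty\}$ are invariant and $G$ is connected, so a thread that meets $X$ lies entirely in $X$. Hence $X$ is $G$-extensible whenever $X^*$ is.

Applying this to the action on $X=\Gamma$ from §3 shows that (ii′) implies (i).

### (iii′) implies (T′)

If (T′) fails, the parity construction of §4 with $|I|=2$ gives a non-extensible action on a countable set $X$ by surjections that are at most four-to-one. It suffices to show that (iii′) would make $X^*$ extensible.

Fix $x\in X^*$. Let $\alpha$ be a finite clopen partition of $X^*$, viewed as a map to a finite alphabet. The image of $y\mapsto(\alpha(ty))_{t\in S}$ is a surjective subshift. Take a thread in it whose value at $1$ is the image of $x$, and lift its terms to $X^*$. This gives a family $(x_g)$ with
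$$x_1=x,\qquad \alpha(sx_g)=\alpha(x_{sg})\quad(s\in S,\ g\in G).$$
Such families form a nonempty closed subset of $(X^*)^G$, which shrinks as $\alpha$ is refined. By compactness, one family works for all $\alpha$. Clopen sets separate the points of $X^*$, so this family is a thread.

### (T′) implies (ii′)

A *thread on* $E\subseteq G$ is a family $(x_g)_{g\in E}$ with $sx_g=x_{sg}$ whenever $s\in S$ and $g,sg\in E$.

**Claim.** *Assume (T′), and let $S$ act surjectively on $X$. For every finite $E\subseteq G$, every $h\in G$ and every $y\in X$, there is a thread on $E$ with $x_u=(uh^{-1})y$ for all $u\in E\cap Sh$.*

We use induction on $|E\setminus Sh|$. The prescribed values form a thread on $E\cap Sh$, which settles the case $E\subseteq Sh$.

Let $K$ be a component of $E\setminus Sh$, and put $D=E\cap Sh\cap{\downarrow}K$. By (T′), both of the finite intersections
$$V=\bigcap_{u\in D}{\uparrow}u,\qquad V\cup{\uparrow}K=\bigcap_{u\in D}({\uparrow}u\cup{\uparrow}K)$$
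are connected. (An intersection over $D=\varnothing$ means $G$.) Since $h\in V$, the up-sets $V$ and ${\uparrow}K$ are both nonempty. They therefore share a point $k$.

Follow a path from $h$ to $k$ inside $V$, carrying the point $y$ along. On a step down from $v$ to $sv$, apply $s$. On a step up from $sv$ to $v$, choose a preimage under $s$. If $y_v$ is the point carried at $v$, then $(uv^{-1})y_v$ is unchanged at each step, for every $u\in D$. So we arrive at a point $y'$ with
$$(uk^{-1})y'=(uh^{-1})y\qquad(u\in D).$$

Now $D\subseteq Sk$ and $Sk$ meets $K$, so $(K\cup D)\setminus Sk$ is a proper subset of $K$. The induction hypothesis for $(K\cup D,k,y')$ gives a thread on $K\cup D$ with the prescribed values on $D$.

Do this for every component $K$. Every comparable pair in $E$ lies in $E\cap Sh$ or in one of the sets $K\cup D$. So the pieces form a thread on $E$, which proves the claim.

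Now let $X$ be compact Hausdorff, let the action be continuous, and take $h=1$. For finite $E\ni1$, the families in $X^G$ that have $x_1=y$ and restrict to a thread on $E$ form a nonempty closed set. These sets shrink as $E$ grows. By compactness they have a common point, which is a thread with $x_1=y$. ∎

## 6. Examples

In each example $G$ is the free $S$-group.

**Left reversible monoids satisfy (T).** Suppose that $sS\cap tS\ne\varnothing$ for all $s,t\in S$. Then $S^{-1}S\subseteq SS^{-1}$, so $G=SS^{-1}$. Given $g,h\in G$, write $gh^{-1}=st^{-1}$. Then $s^{-1}g=t^{-1}h$ is a common upper bound of $g$ and $h$. So every up-set is connected.

**Free monoids satisfy (T).** Consider the Cayley tree of the free group, with edges $\{g,cg\}$ for the generators $c$. If $g$ and $sg$ lie in an up-set, with $s\in S$, then so does the tree path between them. So an up-set is connected exactly when it spans a subtree. Any intersection of subtrees is connected.

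For the last two examples, let $M$ be the free monoid on $a,b$, inside the free group $F_2$. Put
$$A={\uparrow}a^{-1},\qquad B={\uparrow}b^{-1},\qquad C={\uparrow}1=\{1\}\sqcup A\sqcup B.$$

**The monoid $M\times M\subseteq F_2\times F_2$ fails (T′).** The connected up-sets
$$(A\times C)\cup(C\times B)\qquad\text{and}\qquad(C\times A)\cup(B\times C)$$
have the disconnected intersection $(A\times A)\sqcup(B\times B)$. So this monoid also has a surjective subshift over a finite alphabet with no natural extension.

**The monoid $M\times\mathbb N\subseteq F_2\times\mathbb Z$ satisfies (T′) but not (T).** An up-set containing $(g,n)$ contains $(g,n')$ for all $n'\le n$. Hence it is connected exactly when its projection to $F_2$ is connected. For the same reason, projection commutes with finite intersections of up-sets. This gives (T′).

On the other hand, the connected up-sets
$$W_n=\big((A\cup B)\times\mathbb Z\big)\cup{\uparrow}(1,n),\qquad n\in\mathbb Z,$$
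have the disconnected intersection $(A\cup B)\times\mathbb Z$. So every surjective continuous action of $M\times\mathbb N$ on a compact Hausdorff space has a natural extension, while some surjective action on a countable set has none.
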